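\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\newtheorem*{corollary}{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\T}{\mathbb T}
\begin{document}

\begin{center}
{\large\bf Width of the stochastic layer and a sharp overlap criterion\\
for the almost periodically perturbed Korteweg--de Vries equation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Stationary waves of the Korteweg--de Vries equation are studied under a hamiltonian perturbation with infinitely many harmonics, having amplitudes $\eps a_j$ and independent random frequencies. If $\sum\sqrt{a_j}\,\ln^4(e/a_j)<\infty$, the stochastic layer around the soliton is bounded by a KAM torus, and its width is of exact order $\eps$ in probability. If $\sum\sqrt{a_j}=\infty$, any given cnoidal wave is destroyed almost surely. For $a_j\propto j^{-s}$, KAM tori exist for small $\eps$ if and only if $s>2$. This proves Chirikov's overlap criterion for such perturbations, up to a logarithmic factor.
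\end{abstract}

\section{Introduction}

Travelling waves of a perturbed Korteweg--de Vries (KdV) equation obey the equation of a forced oscillator whose separatrix is the soliton. Chaos in this oscillator was studied by Grimshaw and Tian \cite{GT}. For periodic hamiltonian perturbations, Blyuss estimated the width of the stochastic layer, the region between the separatrix and the unbroken KAM tori. He used Chirikov's overlap criterion \cite{Ch} in \cite{B1} and the separatrix map in \cite{B2}; both estimates are heuristic. Rigorous estimates for area-preserving maps, and so for periodic perturbations, are due to Lazutkin \cite{La} and Treschev \cite{Tr}. KAM tori near a separatrix with finitely many frequencies are treated by Medvedev \cite{Me}.

The perturbation proposed in \cite{B1} to explain plasma experiments is, however, a whole group of waves. For a force $\eps\sum a_j\cos(\nu_jt+\phi_j)$ the overlap criterion makes a definite prediction. The $j$th resonance has width of order $\sqrt{\eps a_j}$, so the answer should depend on the convergence of $\sum\sqrt{a_j}$. Existing theorems are far from this. P\"oschel's method \cite{Po}, and its versions for almost periodic twist maps and forced oscillators by Huang, Li and Liu \cite{HLL,HL}, need amplitudes summable against $\exp(m\ln^\varrho j)$ with $\varrho>2$. Faster than polynomial decay is also assumed for the infinite-dimensional tori of \cite{Co,CDZZ}. See \cite{DFP} for interacting particles, and \cite{TL} for the question of polynomial decay in Schr\"odinger equations. We know of no KAM theorem for a forced oscillator that allows power-law amplitudes, even away from the separatrix.

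Here we confirm the prediction in both directions, up to a logarithm. Our estimates are uniform up to the separatrix, so they also give the exact order of the width. The main step is a KAM scheme without a Diophantine condition. Resonant harmonics are kept, and only the sum of the square roots of their amplitudes is controlled, in expectation. Removing just the non-resonant harmonics and rescaling is an idea from renormalization theory \cite{ED,Ko}. The use of fractional powers is suggested by localization theory \cite{AM}.

Section 2 contains the reduction to an oscillator and the statements. Section 3 proves a general criterion for the survival of an invariant curve. Section 4 applies it to KdV waves and proves the converse results. Section 5 is a summary.

\section{Stationary waves}

Consider
\[
U_\tau+UU_z+\beta U_{zzz}=\partial_z\big[V(U,z-v\tau)\big],\qquad \beta,v>0 .
\]
Put $U=2v\,x(t)$ with $t=\sqrt{v/\beta}\,(z-v\tau)$, and write $V=2v^2\eps F$. One integration, with zero constant as in \cite{B1}, gives
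\begin{equation}\label{ode}
\ddot x=x-x^2+\eps F(x,\phi+\nu t).
\end{equation}
The phases $\phi$ lie in the compact group $\T^\infty$, where $\T=\mathbb R/2\pi\mathbb Z$. The frequencies $\nu_1,\nu_2,\dots$ are independent and uniformly distributed in a fixed band $[0,\Lambda]$, $\Lambda\ge2$. All probabilities refer to $\nu$.

The unperturbed energy, which is that of \cite{B1} divided by $4v^3$, is
\[
H_0=\tfrac12\dot x^2-\tfrac12x^2+\tfrac13x^3 .
\]
The soliton $x_0(t)=\frac32\cosh^{-2}(t/2)$ has $H_0=0$. We call the closed orbit $H_0=-h$, $0<h<1/6$, the cnoidal wave $h$. In the canonical polar variables $x=1+\sqrt{2J}\cos\vt$, $\dot x=-\sqrt{2J}\sin\vt$,
\begin{equation}\label{polar}
H_0=-\tfrac16+J+\tfrac13(2J)^{3/2}\cos^3\vt,\qquad
\partial_JH_0=\sin^2\vt+x\cos^2\vt .
\end{equation}
Lagrange inversion of the first relation gives the classical formula for the wavelength,
\[
T(h)=2\pi\sum_{n\ge0}\frac{(6n)!}{(3n)!\,(2n)!\,n!\,432^n}(1-6h)^n
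=2\pi\,{}_2F_1(\tfrac16,\tfrac56;1;1-6h).
\]
The coefficients in the sum are positive and equal $1/(2\pi n)+O(n^{-2})$. Hence
\begin{equation}\label{period}
T(h)=\ln(1/h)+O(1),\qquad -hT'(h)\ge c>0 .
\end{equation}

A \emph{KAM torus} of frequency $\Omega$ is a map $Z=(X,Y):\T\times\T^\infty\to\mathbb R^2$ with the following properties.
\begin{itemize}
\item $Z$, $Z_\theta$, $Z_{\theta\theta}$ are continuous, and each curve $\theta\mapsto Z(\theta,\phi)$ is an embedding.
\item $(x,\dot x)=Z(\theta+\Omega t,\phi+\nu t)$ solves (\ref{ode}) for all $\theta,\phi$, and $\Omega,\nu_1,\nu_2,\dots$ are rationally independent.
\item The torus has twist: along one of these solutions the variational equation has a solution that is not $o(t)$.
\end{itemize}
Each such torus is a barrier, since a solution starting inside its curve stays inside.

A \emph{crest} is a passage through the half-line $\Sigma=\{\dot x=0,\ x>1\}$. The wave $h$ \emph{survives} if there is a KAM torus of frequency $2\pi/T(h)$ in the region $H_0>-\frac12(h+\frac16)$, such that each of its curves meets $\Sigma$ exactly once and the mean distance between crests is $T(h)$. The \emph{width of the stochastic layer} is
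\[
w(\eps)=\inf\{h:\ \hbox{the wave $h$ survives}\}.
\]
If no wave survives we put $w=1/6$, the depth of the well.

Below, $k$ runs over finitely supported integer sequences and $|k|=\sum|k_j|$. For $n\ge8$ put
\[
\psi_n(a)=\sqrt a\,\big(1+n^{-1}\ln^+(1/a)\big)^4,\qquad \psi_n(0)=0 .
\]
This function increases with $a$, while $\psi_n(a)/\sqrt a$ does not increase. So it is subadditive, and $\psi_n(ca)\le\sqrt c\,\psi_n(a)$ for $c\ge1$. Also $\psi_n(ab)\le\psi_n(a)\psi_n(b)$. Fix $\sigma>0$, and for a nonnegative sequence $A=(A_k)$ and $\rho\ge0$ define
\[
[A]_{n,\rho}=\sum_k\psi_n(A_k)e^{\rho|k|},\qquad \langle A\rangle=[A]_{8,2\sigma}.
\]
These sums are subadditive, and submultiplicative under the convolution $*$.

\begin{theorem}\label{t1}
Let $F=\sum_kF_k(x)e^{ik\cdot\phi}$ be real for real $x$, with $F_k$ holomorphic and $|F_k|\le b_k$ on $|x|\le2$. Assume $\langle b\rangle<\infty$. There is $C=C(\Lambda,\sigma,\langle b\rangle)$ with the following property. For any $0<h\le1/12$ and $0<K\le1$, outside an event of probability at most
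\[
C\sqrt K\,\ln^4(e/K),
\]
the wave $h$ survives for all $0<\eps\le Kh$.
\end{theorem}

The ratio $K$ plays the role of Chirikov's overlap parameter. Finitely many frequencies are included as a special case. For the converse results we take the additive force
\begin{equation}\label{force}
F=f(\phi)=\sum_{j\ge1}a_j\cos\phi_j,\qquad a_1\ge a_2\ge\dots\ge0,\qquad 0<\sum a_j\le1 .
\end{equation}
For this force the hypothesis of Theorem \ref{t1} reads
\begin{equation}\label{crit}
\sum_j\sqrt{a_j}\,\ln^4(e/a_j)<\infty .
\end{equation}

\begin{theorem}\label{t2}
Let $F$ be given by (\ref{force}).

(a) Almost surely there is $c(\nu)>0$ such that $w(\eps)\ge c(\nu)\eps$ for all small $\eps$.

(b) If $\sum\sqrt{a_j}=\infty$, then for each fixed $h$, almost surely the wave $h$ survives for no $\eps\in(0,\frac12]$.

(c) If $\liminf_{n\to\infty}(\ln n)^{-1}\sum_{j\le n}\sqrt{a_j}>0$, then almost surely there is no KAM torus of any frequency for any $\eps\in(0,\frac12]$.
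\end{theorem}

\begin{corollary}
Under (\ref{force}) and (\ref{crit}), both $w/\eps$ and $\eps/w$ are bounded in probability as $\eps\to0$. For each $q>2$, almost surely
\begin{equation}\label{as}
c(\nu)\,\eps\le w(\eps)\le\eps\ln^q(1/\eps)\qquad\hbox{for all small }\eps .
\end{equation}
For $a_j=j^{-s}/\zeta(s)$ this holds when $s>2$. When $1<s\le2$, almost surely $w(\eps)=1/6$ for all $\eps\in(0,\frac12]$.
\end{corollary}

Indeed, Theorem \ref{t1} with $h=\eps/K$ bounds $w/\eps$ in probability. For the upper bound in (\ref{as}), take $K=i^{-q'}$ and $h=2^{-i}i^{q'}$ with $2<q'<q$, and apply the Borel--Cantelli lemma. The rest is Theorem \ref{t2}.

\section{A criterion for regular motion}

In this section $t$ is a coordinate, $y$ is its momentum, and $\vt\in\T$ is the independent variable. Consider the real Hamiltonian
\begin{equation}\label{ham}
\mathcal H=N(y,\vt)+P,\qquad P=\sum_kP_k(y,\vt)e^{ik\cdot(\phi+\nu t)} .
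\end{equation}
The functions $N$, $P_k$ are continuous, and holomorphic in $|y|<1$. We write $P\prec A$ if $|P_k|\le A_k$ for all $k$. With $\bar N=\int_0^{2\pi}N\,d\vt$, assume
\begin{equation}\label{twist}
\bar N'(0)=T,\qquad \int_0^{2\pi}\sup_y|N_{yy}|\,d\vt\le C_0,\qquad
\bar N''\ge1/C_0\ \hbox{ for real }y .
\end{equation}
Let $\Pi$ be the map of the $(t,y)$ plane from $\vt=0$ to $\vt=2\pi$. Constants in this section depend only on $C_0,\Lambda,\sigma$. In particular they do not depend on $T$.

\begin{proposition}
Given $T\ge1$ and a non-random sequence $A$, there is an event of probability at least $1-C\langle A\rangle$ on which the following holds. Every Hamiltonian (\ref{ham}), (\ref{twist}) with $P\prec A$ has curves $\Gamma_\phi:\mathbb R\to\mathbb R^2$ such that
\begin{equation}\label{curve}
\Pi\,\Gamma_\phi(t)=\Gamma_\phi(t+T),\qquad
\Gamma_\phi(t+s)=\Gamma_{\phi+\nu s}(t)+(s,0).
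\end{equation}
They are holomorphic in a strip and jointly continuous in $(t,\phi)$ there. The first component $\gamma$ satisfies $\frac12\le\gamma'\le2$ on $\mathbb R$. Orbits through the curves stay in $|y|\le3/8$, and $\partial_y\Pi_1\ge1/(2C_0)$ on the curves.
\end{proposition}

\begin{proof}
We first define a sequence of random majorants and show that it is likely to stay small. Then we show that it controls a KAM iteration.

\medskip\noindent\emph{Step 1: the majorants.}
The index $n$ starts at a large constant $n_0$. Put
\[
r_n=8^{n_0-n},\qquad \delta_n=n^{-9/8},\qquad \sigma_{n_0}=\sigma,\qquad
\sigma_{n+1}=\sigma_n-2\delta_n\ge\sigma/2 .
\]
Divide $[0,\Lambda]$ into $\lceil T\Lambda\rceil/r_n$ equal intervals. Their length lies between $r_n/(2T)$ and $r_n/T$. Let $\nu_j^{(n)}$ be the left end of the interval containing $\nu_j$, and let $\mathcal F_n$ be the $\sigma$-algebra generated by all the $\nu_j^{(n)}$. These $\sigma$-algebras increase with $n$. With $\|\cdot\|$ the distance to $2\pi\mathbb Z$, the resonant harmonics are
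\[
R_n=\{k\ne0:\ \|Tk\cdot\nu^{(n)}\|<C_1|k|r_n\},\qquad C_1=2+32C_0\Lambda .
\]
If $k\in R_n$, then $\|Tk\cdot\nu\|<(C_1+1)|k|r_n$. Choose $j$ with $k_j\ne0$. Given $\mathcal F_i$ and all frequencies except $\nu_j$, the number $Tk\cdot\nu$ is uniform in an interval of length at least $r_i/2$. Therefore
\begin{equation}\label{dilute}
\mathbb P(k\in R_n\mid\mathcal F_i)\le C|k|\,8^{i-n},\qquad i<n .
\end{equation}
Starting from $A_n=Q_n=A$ at $n=n_0$, define sequences with values in $[0,\infty]$ by
\begin{equation}\label{rec}
B_n=64A_n,\qquad Q_{n+1}=\sum_{p\ge1}C_2^{\,p}\,(S_p)^pB_n,\qquad
A_{n+1}={\bf 1}_{R_{n+1}}B_n+Q_{n+1}.
\end{equation}
Here the operator $S_p$ multiplies a sequence by $1+|k|/p$ and then convolves it with $B_n$. The constant $C_2\ge1$ is fixed in Step 3 and does not depend on $n_0$. Both $A_n$ and $Q_n$ are $\mathcal F_n$-measurable.

\medskip\noindent\emph{Step 2: the probability estimate.}
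Put
\[
m_n=[A_n]_{n,\sigma_n},\qquad
d_n=\sum_k(1+|k|)\,\psi_n(Q_{n,k})\,e^{\sigma_n|k|}.
\]
Let $\mathcal G_n$ be the event that $m_i\le i^{-11/4}$ for $n_0\le i<n$.

Since $\sqrt{1+u}\,e^{-\delta u}\le\delta^{-1/2}$ for $u\ge0$ and $\delta\le1$, one application of $S_p$ costs a factor $8m_n\delta_n^{-1/2}$ if the exponent of the weight is lowered by $\delta_n/p$. So, on $\mathcal G_{n+1}$ and for $n_0$ large,
\[
[Q_{n+1}]_{n,\sigma_n-\delta_n}\le\sum_{p\ge1}(C_2/\delta_n)^{p/2}(8m_n)^{p+1}\le C\delta_n^{-1/2}m_n^2 .
\]
Lowering the exponent by $\delta_n$ once more absorbs $1+|k|$ and gives
\begin{equation}\label{new}
d_{n+1}\le C\delta_n^{-3/2}m_n^2\le Cn^{-17/16}m_n\qquad\hbox{on }\mathcal G_{n+1}.
\end{equation}
Iterating (\ref{rec}),
\[
A_{n,k}=\sum_{i=n_0}^n64^{n-i}Q_{i,k}\,{\bf 1}[k\in R_{i+1}\cap\dots\cap R_n].
\]
On $\mathcal G_n$ each term with $i<n$ is at most $64A_{n-1,k}\le64m_{n-1}^2\le1$. Moreover, as $\ln64>1$,
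\[
n^4\psi_n(64^{n-i}a)\le8^{n-i}\,i^4\psi_i(a)\qquad\hbox{whenever }64^{n-i}a\le1 .
\]
The growth $8^{n-i}$ is exactly cancelled by the probability (\ref{dilute}). This is where the square root is needed. Put $\bar m_n=n^4\,\mathbb E(m_n{\bf 1}_{\mathcal G_n})$. In the $i$th term we use $\mathcal G_n\subset\mathcal G_i$ and condition on $\mathcal F_i$. Together with (\ref{new}) this gives
\[
\bar m_n\le C\sum_{i=n_0}^ni^4\,\mathbb E(d_i{\bf 1}_{\mathcal G_i})
\le Cn_0^4\langle A\rangle+C\sum_{i=n_0}^{n-1}i^{-17/16}\,\bar m_i .
\]
By the discrete Gronwall inequality, $\bar m_n\le Cn_0^4\langle A\rangle$. By Markov's inequality, the event $\mathcal G=\bigcap\mathcal G_n$ fails with probability at most
\[
\sum_nn^{11/4-4}\,\bar m_n\le Cn_0^4\langle A\rangle .
\]
From now on $\nu\in\mathcal G$. Since $\psi_n(a)\ge\sqrt a$,
\begin{equation}\label{small}
\sum_kB_{n,k}e^{2\sigma_n|k|}\le64m_n^2\le64\eta_n,\qquad \eta_n=n^{-11/2}.
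\end{equation}

\medskip\noindent\emph{Step 3: one change of variables.}
Suppose that $\mathcal H_n=N+P$ is defined for $|y|<r_n$, that $P\prec r_n^2A_n$, and that (\ref{twist}) holds there with $2C_0$ in place of $C_0$. Write $r=r_{n+1}$, so that $P\prec r^2B_n$ on $|y|<8r$. Let $P^*$ be the sum of the harmonics with $k\notin R_{n+1}\cup\{0\}$. We solve $G_\vt+N_yG_t=P^*$ by
\[
G_k(y,\vt)=\frac1{e^{i\mu\bar N'(y)}-1}\int_\vt^{\vt+2\pi}
\exp\Big(i\mu\int_\vt^sN_y\Big)P_k(y,s)\,ds,\qquad \mu=k\cdot\nu .
\]
For these $k$ we have $C_1|k|r\le\pi$, and
\[
|\mu|\int_0^{2\pi}|N_y(y,\vt)-N_y(0,\vt)|\,d\vt\le16C_0\Lambda|k|r\le\pi/2 .
\]
As $N_y(0,\vt)$ is real, the exponential is bounded. Also $\|\mu\bar N'(y)\|\ge C_1|k|r/2$. Hence $|G_k|\le CrB_{n,k}/|k|$, and by Cauchy's estimate
\begin{equation}\label{gen}
G_t\prec CrB_n,\qquad G_y\prec CB_n\qquad\hbox{on }|y|<4r .
\end{equation}

Introduce the norms $|(t,y)|_n=\max(|t|,|y|/r_n)$ and the domains
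\[
\mathcal D_n=\{|{\rm Im}\,t|<\sigma_n/\Lambda,\ |y|<r_n\}.
\]
On $\mathcal D_n$ we have $|e^{ik\cdot\nu t}|\le e^{\sigma_n|k|}$, and the spare weight in (\ref{small}) absorbs derivatives in $t$. So for $|y|<3r$ the vector field of $G$ and its derivative are $O(\eta_n)$ in the norm $|\cdot|_{n+1}$. Since $\eta_n\ll\delta_n$, its flow from $|{\rm Im}\,t|<\sigma_{n+1}/\Lambda$, $|y|<2r$ exists for complex times of modulus at most 2. With $Lg=g_tG_y-g_yG_t$, the time-one map transforms $\mathcal H_n$ into
\begin{equation}\label{lie}
N+(P-P^*)+\sum_{p\ge1}\frac{L^p}{p!}\Big(P-\frac{P^*}{p+1}\Big).
\end{equation}
Suppose $g\prec g^\sharp$ on a disc of radius at most $4r$. By (\ref{gen}), $Lg\prec Cp\,S_pg^\sharp$ after the radius is reduced by $2r/p$. We apply this $p$ times and use $p^p\le e^pp!$. For a suitable $C_2$, the last sum in (\ref{lie}) is then $\prec r^2Q_{n+1}$ on $|y|<2r$.

The term $P-P^*$ consists of the resonant harmonics and the mean $P_0$. We add $P_0$ to $N$. This changes $N_y$ by $O(r\eta_n)$ and $N_{yy}$ by $O(\eta_n)$. As $\sum\eta_n$ is small, the inequalities (\ref{twist}) hold with $2C_0$ at all steps. A real shift of $y$ by $O(r\eta_n)$ restores $\bar N'(0)=T$. We obtain $\mathcal H_{n+1}$ on $|y|<r$, with perturbation $\prec r^2A_{n+1}$, and the induction continues. The whole transformation $\Phi_n:\mathcal D_{n+1}\to\mathcal D_n\cap\{|y|<3r\}$ is $O(\eta_n)$-close to the identity in $C^1$, in the norm $|\cdot|_{n+1}$.

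\medskip\noindent\emph{Step 4: convergence.}
Let $\Psi_n=\Phi_{n_0}\circ\dots\circ\Phi_{n-1}$, taken at $\vt=0$. Since $|\cdot|_n\le|\cdot|_{n+1}$, its Lipschitz constant from $|\cdot|_n$ to $|\cdot|_{n_0}$ is at most $\prod(1+C\eta_i)\le2$. Thus $\Psi_n(t,0)$ converges, uniformly in $\phi$ and in $|{\rm Im}\,t|<\sigma/(2\Lambda)$, to
\[
\Gamma_\phi(t)=(t,0)+O\Big(\sum_{n\ge n_0}\eta_n\Big).
\]
Cauchy's estimate gives the bounds on $\gamma'$. The second relation in (\ref{curve}) holds for each $\Psi_n$, and so in the limit.

The orbit of $\mathcal H_n$ from a real point $(t,0)$ keeps $|y|\le Cr_n^2\eta_n$ during one period. It ends within $O(\eta_n)$ of $(t+T,0)$ in the norm $|\cdot|_n$. Hence $\Pi\Psi_n(t,0)=\Psi_n(t+T,0)+O(\eta_n)$, which gives the first relation. The orbits stay in $|y|\le3/8$ because the image of $\Phi_{n_0}$ does.

Finally, along these orbits the first and second derivatives of the original $P$ are $O(\eta_{n_0})$, while $\int\sup_{|y|\le1/2}|N_{yyy}|\,d\vt\le C$. The variational equations give $\partial_y\Pi_1=\bar N''(y)+O(\eta_{n_0})\ge1/(2C_0)$.
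\end{proof}

\section{The stochastic layer of Korteweg--de Vries waves}

\subsection*{Surviving waves: proof of Theorem \ref{t1}}

We may assume that $K$ is small, since otherwise the stated bound exceeds 1 for large $C$. Equation (\ref{ode}) has the Hamiltonian $H=H_0-\eps W$, where $W=\int_0^xF\,dx$ and $|W_k|\le b_k|x|$. We solve $H=E$ for $J$ and take $\vt$ as the independent variable. Then $J(t,E,\vt)$ is the new Hamiltonian:
\[
dt/d\vt=J_E,\qquad dE/d\vt=-J_t .
\]
We need estimates for $J$ that are uniform in $h$.

Let $\chi(\vt)\in(0,\frac32)$ be the value of $x$ on the wave $h$. For $h\le1/12$ we have $\sqrt{2J}\ge1/3$ on this wave. Therefore
\begin{equation}\label{chi}
\chi^2=2h+\dot x^2+\tfrac23\chi^3\ge2h+\tfrac19\sin^2\vt,\qquad \partial_JH_0\ge\tfrac23\chi .
\end{equation}
The derivative $\partial_J^2H_0$ is bounded in a fixed complex neighbourhood of the wave. So, for a small absolute constant $c_1\le\frac12$, the inverse function $J^0(E,\vt)$ of $H_0$ is holomorphic in the disc $|E+h|\le c_1\chi^2$. In this disc $|J^0_E|\le3/\chi$ and $|x-\chi|\le\chi/3$.

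Put $E=-h+c_1hy$, $\mathcal H=J/(c_1h)$ and $N=J^0/(c_1h)$. By (\ref{chi}), $|y|<1$ implies $|E+h|<c_1\chi^2/2$. Cauchy's estimate gives
\[
\int_0^{2\pi}\sup_y|N_{yy}|\,d\vt\le\int_0^{2\pi}\frac{6h\,d\vt}{(2h+\frac19\sin^2\vt)^{3/2}}\le C .
\]
Also $\bar N'(y)=T(h-c_1hy)$. By (\ref{period}), conditions (\ref{twist}) hold with $T=T(h)$ and an absolute constant $C_0$.

Regard $W$ as a function of the value $u$ of $H_0$. Then $J=J^0(u,\vt)$, where $u=E+\eps W(u)$. On the circle $|u-E|=c_1\chi^2/2$ we have $\eps|W|\le C\eps\chi\le CK\chi^2$, because $\chi\ge h$. So Lagrange's formula applies:
\[
J=J^0+\sum_{p\ge1}\frac{\eps^p}{p!}\,\partial_E^{p-1}\big(J^0_E\,W^p\big).
\]
For real arguments $J_E=J^0_E(u)/(1-\eps W_u)>0$, so $\vt$ does increase with $t$. Cauchy's estimate on the same circle gives
\[
\mathcal H-N\prec\sum_{p\ge1}\frac{3\chi}{2h}\Big(\frac{4\eps}{c_1\chi}\Big)^pb^{*p}
\le A:=\sum_{p\ge1}\Big(\frac{6K}{c_1}\,b\Big)^{*p}.
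\]
The same $A$ serves all $\eps\le Kh$, and for small $K$
\[
\langle A\rangle\le2\psi_8(6K/c_1)\langle b\rangle\le C\sqrt K\,\ln^4(e/K).
\]
We apply the Proposition. We also discard the null event on which $\Omega=2\pi/T(h)$ and the $\nu_j$ are rationally dependent.

It remains to build the torus. The section $\vt=0$ is $\Sigma$. Let $Z(\Omega s,\phi)$ be the state at time $0$ of the solution that has a crest with data $(t,y)=\Gamma_\phi(-s)$. By (\ref{curve}), the crests of this solution are exactly $\Gamma_\phi(-s+lT)$, $l\in\mathbb Z$. So $Z$ is $2\pi$-periodic and injective in $\theta\in\T$, and each curve meets $\Sigma$ once. The second relation in (\ref{curve}) shows that $Z(\theta+\Omega t,\phi+\nu t)$ solves (\ref{ode}). It also shows that $\gamma(t)-t$ is bounded, so the mean distance between crests is $T$.

The flow from the section to time $0$ is a local diffeomorphism. Hence $Z$ is an immersion in $\theta$, with continuous $\theta$-derivatives of all orders. On the torus
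\[
H_0=E+O(\eps)>-\tfrac32h\ge-\tfrac12(h+\tfrac16).
\]
To check the twist, put $g(t)=(0,1/\gamma'(t))$. Since $\Pi$ preserves area,
\[
d\Pi\,g(t)=g(t+T)+\frac{\partial_y\Pi_1}{\gamma'(t)\gamma'(t+T)}\,\Gamma_\phi'(t+T),
\]
and the coefficient is at least $1/(8C_0)$. So the variation $\delta t$ of the time of the $l$th crest grows linearly in $l$. The same is true of the variation at fixed time, $\delta\vt=-\dot\vt\,\delta t$. \qed

\subsection*{Overlap of resonances: proof of Theorem \ref{t2}(b) and (c)}

From here on $F=f$ is given by (\ref{force}), and $0<\eps\le\frac12$. Along solutions,
\begin{equation}\label{work}
\dot H_0=\eps f\dot x,\qquad |\dot H_0|\le\eps|\dot x| .
\end{equation}

\begin{lemma}\label{l1}
On any KAM torus, $-\eps\le x<5/2$ and $H_0\le\eps(x+\eps)$.
\end{lemma}

\begin{proof}
At a point with $\dot x=0$ and $\ddot x\ge0$ we have $x^2-x\le\eps$. Hence $-\eps\le x\le3/2$ and $H_0\le0$ there. From a point with $\dot x\ne0$, follow the solution in the direction of time in which $x$ decreases. An almost periodic function is not strictly monotone on a half-line, so we reach a first zero of $\dot x$, where $\ddot x\ge0$. By (\ref{work}), $x\ge-\eps$ and $H_0\le\eps(x+\eps)$ at the starting point. The remaining points are limits of points with $\dot x\ne0$. Finally, $x^3/3-x^2/2\le\frac12(x+\frac12)$ is false for $x\ge5/2$.
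\end{proof}

The next lemma says that a torus must keep many resonance widths away from all but finitely many resonances.

\begin{lemma}\label{l2}
Let all $a_j$ be positive. For any KAM torus of frequency $\Omega$ there are $l\in\mathbb Z$ and $k$ such that $\mu=l\Omega+k\cdot\nu$ lies in $[0,2)$ and
\begin{equation}\label{far}
|\mu-\nu_j|/\sqrt{a_j}\to\infty\qquad(j\to\infty).
\end{equation}
\end{lemma}

\begin{proof}
Let $D$ be the derivative along the linear flow on $\T\times\T^\infty$. Integrals are taken with respect to Haar measure. The function $\xi=X_\theta\not\equiv0$ satisfies $D^2\xi=(1-2X)\xi$. By Lemma \ref{l1},
\[
\int(D\xi)^2=\int(2X-1)\xi^2<4\int\xi^2 .
\]
So some Fourier coefficient $\xi_{l,k}$ with $|l\Omega+k\cdot\nu|<2$ is nonzero. As $\xi$ is real, we may take $\mu\ge0$.

We use a frame adapted to the torus, as in \cite{LGJV}. Let $\mathcal V(x,\dot x)=(\dot x,x-x^2)$, $e=Z_\theta$ and $\hat e=e^\perp/|e|^2$, so that $\det(e,\hat e)=1$. Since $\mathcal V'$ has zero trace,
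\[
De=\mathcal V'e,\qquad D\hat e=\mathcal V'\hat e-\kappa e
\]
with a continuous function $\kappa$. The solutions of the variational equation are $ue+q\hat e$ with $\dot q=0$ and $\dot u=\kappa q$. By unique ergodicity, the twist condition means $\int\kappa\ne0$. Replacing $\hat e$ by $\hat e+ge$ replaces $\kappa$ by $\kappa-Dg$. Every trigonometric polynomial of zero mean has the form $Dg$, with $g$ a trigonometric polynomial. So we may assume that $\kappa$ has constant sign and $|\kappa|\ge c>0$.

Let $1_j$ be the $j$th unit sequence. Put $\alpha=\eps a_j$ and $\tilde Z(\theta,\phi)=Z(\theta,\phi+\pi1_j)$. This map solves the same equation as $Z$, with the additional force $-2\alpha\cos\phi_j$. Since $\pi1_j\to0$ in $\T^\infty$, we have $\tilde Z\to Z$ uniformly. For large $j$, tubular coordinates around the curves give
\[
\tilde Z(\theta,\phi)=Z(\theta+u,\phi)+q\,\hat e(\theta+u,\phi).
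\]
The functions $u,q,Du,Dq$ of $(\theta,\phi)$ are continuous, and $u,q\to0$ uniformly. Substituting into the equation, with $e,\hat e,\kappa$ evaluated at $(\theta+u,\phi)$, we get
\[
(e+q\hat e_\theta)Du+\hat e\,Dq=\kappa qe+O(q^2)-(0,2\alpha\cos\phi_j).
\]
Taking determinants with $\hat e$ and with $e$,
\begin{equation}\label{uq}
Du=\kappa q+O(q^2+\alpha),\qquad
Dq=-2\alpha\,\xi(\theta,\phi)\cos\phi_j+O(q^2)+o(\alpha).
\end{equation}
The identity $\int D(uq)=0$ now gives $\int\kappa q^2=o(1)\int q^2+o(\alpha)$. Hence $\int q^2=o(\alpha)$. The Fourier coefficient of the second equation in (\ref{uq}) at $(l,k-1_j)$ is
\[
i(\mu-\nu_j)\,q_{l,k-1_j}=-\alpha\big(\xi_{l,k}+\xi_{l,k-2\cdot1_j}+o(1)\big).
\]
By Bessel's inequality, $\xi_{l,k-2\cdot1_j}\to0$ and $q_{l,k-1_j}=o(\sqrt\alpha)$. This proves (\ref{far}).
\end{proof}

For part (b), fix $\Omega=2\pi/T(h)$ and one of the countably many pairs $(l,k)$. Condition on the finitely many frequencies that enter $\mu$. If $\mu\in[0,2)$, the events $|\mu-\nu_j|\le\sqrt{a_j}$ for the other $j$ are independent and have probability at least $\sqrt{a_j}/\Lambda$. Almost surely infinitely many of them occur, which contradicts (\ref{far}). The null event does not depend on $\eps$.

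For part (c) we must treat all $\mu$ at once. Shepp's theorem \cite{Sh} concerns arcs of nonincreasing lengths $\ell_j<1$, placed independently and uniformly on a circle of length 1. If $\sum n^{-2}\exp(\ell_1+\dots+\ell_n)=\infty$, then almost surely every point is covered infinitely often. On $\mathbb R/\Lambda\mathbb Z$ take arcs centred at $\nu_j$, of relative length $\min(C\sqrt{a_j},\frac12)$. For large $C$ the hypothesis of (c) makes the series diverge. So almost surely (\ref{far}) fails for every $\mu\in(0,\Lambda)$. The single point $\mu=0$ is excluded as in (b). \qed

\subsection*{Waves near the soliton: proof of Theorem \ref{t2}(a)}

This part combines Melnikov's integral with the ordering of crests on a torus. Take $\phi=0$. The Melnikov function is
\[
M(s)=\int_{\mathbb R}\dot x_0(t)f(\nu(s+t))\,dt=6\pi\sum_j\frac{a_j\nu_j^2}{\sinh\pi\nu_j}\sin\nu_js .
\]
Almost surely the $\nu_j$ are distinct and positive. Then $M$ is almost periodic, has zero mean, and is not identically zero. So there are $c_0,L_0>0$ such that every interval of length $L_0$ contains a point with $M\le-c_0$. Below, constants may depend on $\nu$, and $\eps$ is small.

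Let a wave $h\le1/12$ survive. Its torus lies in $H_0>-1/8$, where all crossings of $\Sigma$ are transversal. For each $s$, exactly one solution on the torus has a crest at time $s$. By compactness it depends continuously on $s$. Let $s^+$ be the time of its next crest. The map $s\mapsto s^+$ is a continuous bijection of $\mathbb R$ without fixed points, so it is increasing. We claim that
\begin{equation}\label{gap}
s^+-s\le\ln(1/\eps)+C\qquad\hbox{if }M(s)\le-c_0 .
\end{equation}
By monotonicity, the bound then holds for all $s$ with $C+L_0$ in place of $C$. Thus $T(h)\le\ln(1/\eps)+C$, and (\ref{period}) gives $h\ge c\eps$, as required.

To prove (\ref{gap}), let $E$ be the value of $H_0$ at the crest. By Lemma \ref{l1}, $-1/8<E\le3\eps$. If $E\le-1/24$, then $s^+-s$ is bounded, by comparison with a compact family of unperturbed periodic orbits. Otherwise $x$ falls to $1/2$ in bounded time. It goes on falling to the first zero of $\dot x$, where it has some value $x_1$.

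At this point $H_0\le-c\eps$. If $E\le-4\eps$, this follows from (\ref{work}), since $x$ has fallen by less than 3. If $|E|\le4\eps$, then $x(t)=x_0(t-s)+O(\eps)$ in $C^2$ on any fixed interval $|t-s|\le t_0$. Up to errors $O(\eps^2)$ we have three bounds:
\begin{itemize}
\item $H_0\le\eps x_0(t_0)$ at time $s-t_0$, by Lemma \ref{l1};
\item the increment of $H_0$ over the interval is at most $\eps M(s)+2\eps x_0(t_0)$;
\item the increment over the rest of the fall is at most $\eps x_0(t_0)$.
\end{itemize}
It suffices to fix $t_0$ with $4x_0(t_0)<c_0/2$.

Since $x_1\ge-\eps$, it follows that $x_1\ge c\sqrt\eps$. For $x_1\le x\le\frac12$ we then have $\ddot x\ge x-x^2-\eps>0$, so the solution returns to $x=1/2$. On both legs $\dot x^2\ge(x^2-x_1^2)(1-x-2\eps/x)$. The time spent below $1/2$ is therefore at most
\[
2\int_{x_1}^{1/2}\frac{1+C(x+\eps/x)}{\sqrt{x^2-x_1^2}}\,dx\le2\ln(1/x_1)+C\le\ln(1/\eps)+C .
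\]
The solution returns to $x=1/2$ with energy $E+O(\eps)$, and reaches its next crest in bounded time. This proves (\ref{gap}). \qed

\section{Summary and conclusions}

We have found the order of the width of the stochastic layer of the KdV soliton under an almost periodic perturbation. Under condition (\ref{crit}), the wave at energy distance $h\gg\eps$ from the soliton is destroyed with probability at most of order $\sqrt{\eps/h}\,\ln^4(h/\eps)$. The layer then has width of order $\eps$, and the longest surviving cnoidal waves have length $\sqrt{\beta/v}\,(\ln(1/\eps)+O(1))$, both in probability. For amplitudes $j^{-s}$ the picture changes abruptly at $s=2$. At and below this value the resonances cover the whole band of frequencies, and an arbitrarily weak force leaves no KAM torus.

As in \cite{B1}, the layer is delimited by unbroken KAM tori; we do not prove mixing inside it. The non-existence statements concern tori that are $C^2$ in $\theta$ and have twist. Whether the logarithm in (\ref{crit}) can be removed remains open.

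\end{document}
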